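\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\begin{document}

\title{A Short Proof of the Reconstruction Theorem\\ for the Signature of a Rough Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X. Geng proved that a tree-reduced weakly geometric rough path can be
rebuilt from its signature as a limit of polygons. His construction uses
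disjoint domains, and its main difficulty is to control the gaps between
them. We give a short proof in which the domains overlap. An explicit
countable family of numbers, computed from the signature, decides whether
the path visits given open cubes in a given order. On a lattice of mesh
$\varepsilon$, a longest separated sequence of visited cubes then gives a
polygon within $8\varepsilon$ of the path. The estimate holds at every
truncation level of the signature path.
\end{abstract}

\smallskip
\noindent MSC 2020: 60L10 (primary), 60L20 (secondary)

\smallskip
\noindent Keywords: Rough paths; Signature inversion; Tree-reduced paths

\section{Introduction}

In the 1950s K.T. Chen \cite{Chen1954} began the study of the series
\[
1+\sum_{n=1}^{\infty}\int_{0<t_{1}<\cdots<t_{n}<1}dx_{t_{1}}\otimes\cdots\otimes dx_{t_{n}}
\]
attached to a path $x$ in $\R^{d}$, now called its \textit{signature}.
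T. Lyons \cite{Lyons1998} later made iterated integrals the foundation of
rough path theory, and showed that every rough path has a signature.

How much of the path does this series remember? Chen \cite{Chen1958}
settled the question for irreducible piecewise regular paths. B. Hambly and
T. Lyons \cite{HL2010} showed that for paths of bounded variation only the
tree-like pieces are lost, and H. Boedihardjo, X. Geng, T. Lyons and
D. Yang \cite{BGLY2016} proved the same for weakly geometric rough paths.
Each signature thus belongs to exactly one tree-reduced path, up to
reparametrization. W. Schachermayer, J. Teichmann and V. Tissot-Daguette
\cite{STT2026} have recently given an elementary proof of the Hambly--Lyons
theorem by winding numbers.

These uniqueness proofs do not produce the path. Y. Le Jan and Z. Qian
\cite{LQ2013} recovered almost every Brownian path from its signature, and
Boedihardjo and Geng \cite{BG2015} carried their method over to non-Markov
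processes. Deterministic inversions for piecewise linear or sufficiently
smooth paths were found by T. Lyons and W. Xu \cite{LX2017,LX2018} and by
J. Chang and T. Lyons \cite{CL2019}. The general theorem is due to Geng
\cite[Theorem 6.1]{Geng2017}. From the signature $g$ of any tree-reduced
weakly geometric $p$-rough path, he constructs a degree
$N(g)\geqslant\lfloor p\rfloor$ and, for each $\varepsilon>0$, a polygon
which, suitably parametrized, stays within $68D^{3/2}\varepsilon$ of the
signature path truncated at degree $N(g)$. Here $D$ is the dimension of the
truncated tensor algebra. We know of no other proof in this generality.

Our purpose is to prove this theorem by a much shorter argument, with a
different and simpler choice of polygon. We obtain the error $8\varepsilon$
in the maximum norm at \textit{every} degree $N$ (Theorem \ref{thm:main}),
which contains Geng's estimate (Remark \ref{rem:compare}).

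Several ingredients are borrowed. Reading visits off iterated integrals of
localized one forms is the idea of \cite{LQ2013}, and such integrals are
obtained from the signature by polynomial approximation in
\cite{LQ2013,BG2015}. Separating two pieces of the signature path at a high
degree, and integrating a form $G\,dF$ there, comes from \cite{BGLY2016}
and \cite[Proposition 5.1]{Geng2017}. Longest separated chains, and the
device of inserting a letter into one, appear in
\cite[Sections 5.2 and 5.3]{Geng2017}, where they serve to choose the widths
of the gaps. What is new is an exact criterion for ordered visits to
overlapping cubes (Proposition \ref{prop:visits}), and the observation that
a longest chain is then itself the required polygon
(Lemma \ref{lem:chain}). Our proofs use no result from these papers.

Section 2 fixes notation and states the two standard facts about rough
paths that we need. Section 3 describes the strategy and the setting.
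Section 4 computes extended signatures from the signature, and Section 5
carries out the reconstruction. Section 6 contains some closing comments.

\section{Generalities on the Signature of a Rough Path}

For $a$ in the algebra $T((\R^{d}))$ of formal tensor series, let $a^{w}$
be the coordinate indexed by a word $w$ over $\{1,\ldots,d\}$. The empty
word is $\emptyset$, the unit is $\one$, and $T((\R^{d}))$ carries the
product topology. If $\ell=\sum c_{w}w$ is a finite linear combination of
words, we put $\langle\ell,a\rangle=\sum c_{w}a^{w}$ and write $\ell i$ for
the result of appending the letter $i$ to each word. The space
\[
E_{N}=\bigoplus_{k=0}^{N}(\R^{d})^{\otimes k},\qquad D_{N}=\dim E_{N},
\]
is given the norm $|a|=\max_{|w|\leqslant N}|a^{w}|$, and a superscript
$(N)$ denotes projection onto it. A function on $E_{N}$ is also regarded as
a function on $E_{M}$ for $M\geqslant N$, and on $T((\R^{d}))$.

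Let $x:[0,1]\rightarrow\R^{d}$ be continuous and of bounded variation. Its
signature path $S_{t}=S(x)_{t}$ is defined by
\begin{equation}
S_{0}=\one,\qquad S_{t}^{\emptyset}=1,\qquad dS_{t}^{wi}=S_{t}^{w}\,dx_{t}^{i}.\label{eq:sig}
\end{equation}
It satisfies the shuffle product formula
$\langle\ell,S_{t}\rangle\langle\ell',S_{t}\rangle=\langle\ell\sh\ell',S_{t}\rangle$.
For a polynomial $P$ on $E_{N}$, let $\widehat{P}$ be the combination of
words obtained by replacing $1$ by $\emptyset$, each variable $a^{w}$ by
$w$, and products by shuffle products. Then
\begin{equation}
P(S_{t})=\langle\widehat{P},S_{t}\rangle.\label{eq:shuffle}
\end{equation}

Fix $p\geqslant1$. A \textit{weakly geometric $p$-rough path} is a
continuous path $\bX$ on $[0,1]$ in the free nilpotent group
$G^{\lfloor p\rfloor}(\R^{d})\subset E_{\lfloor p\rfloor}$ which starts at
$\one$ and has finite $p$-variation for the Carnot--Carath\'eodory metric.
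Lyons' extension theorem \cite{Lyons1998} lifts it to a continuous path
$\mathbb{X}$ in $T((\R^{d}))$, its \textit{signature path}. The
\textit{signature} of $\bX$ is $g=\mathbb{X}_{1}$. We write $X^{(N)}$ for
the projection of $\mathbb{X}$ onto $E_{N}$, so that
$X^{(\lfloor p\rfloor)}=\bX$.

\begin{defn}
Following \cite{BGLY2016,Geng2017}, we call $\bX$ \textit{tree-reduced} if
$\mathbb{X}$ is injective.
\end{defn}

Fix $q\in(p,\lfloor p\rfloor+1)$ and put $\alpha=\lfloor p\rfloor+1$. The
first fact that we need is \cite[Corollary 8.24]{FV2010} combined with the
continuity of the extension, \cite[Corollary 9.11]{FV2010}.

\begin{thm}
\label{thm:approx}For every weakly geometric $p$-rough path $\bX$ there are
continuous paths $x^{m}$ of bounded variation in $\R^{d}$ such that the
lifts $S(x^{m})^{(\lfloor p\rfloor)}$ have uniformly bounded $q$-variation,
and $S(x^{m})^{(M)}\rightarrow X^{(M)}$ uniformly on $[0,1]$ for every $M$.
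\end{thm}

The second is the a priori bound for ordinary differential equations known
as Davie's lemma, \cite[Lemma 10.7]{FV2010}.

\begin{thm}
\label{thm:davie}Let $x$ be a continuous path of bounded variation in
$\R^{d}$ such that $S(x)^{(\lfloor p\rfloor)}$ has $q$-variation at most
$A$. Let $V_{1},\ldots,V_{d}$ be smooth vector fields on $\R^{e}$ whose
derivatives of orders $0,\ldots,\alpha$ are bounded by $A$. Then every
solution of $dy=\sum_{i}V_{i}(y)\,dx^{i}$ satisfies
$\sup_{t\in[0,1]}|y_{t}-y_{0}|\leqslant C$, where $C$ depends only on
$A,q,d$ and $e$.
\end{thm}

\section{Main Idea of the Reconstruction}

The scheme of Le Jan and Qian places disjoint cubes in space, finds the
complete list of cubes entered by the path, and joins their centers. The
cubes must be kept apart for that list to be finite, and a deterministic
path may travel far inside the gaps. Geng prevents this by filling the gaps
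with further domains, one skeleton at a time, with widths chosen from the
signature. A second construction, which produces $N(g)$, handles
self-intersections.

We do not look for the complete list. We cover space by overlapping open
cubes and proceed in two steps.

(1) For each finite sequence of cubes, decide from $g$ whether the path
visits them in that order, regardless of what it does in between.

(2) Among the visited sequences whose consecutive cubes are well separated,
take a longest one. The path cannot stray far between two consecutive
visits, since we could then insert another cube.

The signature does not see the parametrization, so convergence is measured
as in \cite{BG2015,Geng2017}. Let $\mathcal{R}$ be the group of increasing
homeomorphisms of $[0,1]$, and let $[x]$ be the class of a continuous path
$x$ in $E_{N}$ modulo $\mathcal{R}$. Put
\[
d_{F}([x],[x'])=\inf_{\sigma\in\mathcal{R}}\sup_{t\in[0,1]}|x_{t}-x'_{\sigma(t)}|.
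\]
Let $W_{0}$ be the set of continuous paths in $E_{\lfloor p\rfloor}$ that
are constant on no interval, and let $W_{0}^{\sim}=W_{0}/\mathcal{R}$. This
is the metric space in which \cite{Geng2017} reconstructs the class $[\bX]$
of a tree-reduced path.

\section{Extended Signatures along the Signature Path}

Throughout this section and the next, $\bX$ is a weakly geometric $p$-rough
path with signature $g$, and $x^{m}$ is a sequence given by
Theorem \ref{thm:approx}.

\subsection{Polynomial One Forms}

By a \textit{one form} on $E_{M}$ we mean an expression
$\phi=\sum_{i=1}^{d}\phi_{i}\,dx^{i}$ with $\phi_{i}\in C^{\infty}(E_{M})$.
Given one forms $\phi^{1},\ldots,\phi^{n}$ and a continuous path $x$ of
bounded variation with signature path $S$, set
\begin{equation}
y_{t}^{0}=1,\qquad y_{t}^{k}=\sum_{i=1}^{d}\int_{0}^{t}y_{s}^{k-1}\phi_{i}^{k}(S_{s})\,dx_{s}^{i}\quad(1\leqslant k\leqslant n).\label{eq:y}
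\end{equation}
The \textit{extended signature} $[\phi^{1},\ldots,\phi^{n}](x)=y_{1}^{n}$
is an ordinary Stieltjes integral over $\{0<t_{1}<\cdots<t_{n}<1\}$. If all
the $\phi_{i}^{k}$ are polynomials, then (\ref{eq:sig}), (\ref{eq:shuffle})
and induction give $y_{t}^{k}=\langle\ell_{k},S_{t}\rangle$, where
\begin{equation}
\ell_{0}=\emptyset,\qquad\ell_{k}=\sum_{i=1}^{d}\Big(\ell_{k-1}\sh\widehat{\phi_{i}^{k}}\Big)i.\label{eq:ell}
\end{equation}

To pass to smooth forms we use an explicit version of Weierstrass' theorem,
with a rescaling of Landau's kernel \cite{Landau1908}. Below,
$\|\cdot\|_{2}$ is the Euclidean norm.

\begin{lem}
\label{lem:landau}For $f\in C_{c}^{\infty}(\R^{D})$, the polynomials
\[
L_{j}f(a)=\Big(\frac{j}{\pi}\Big)^{D/2}\int_{\R^{D}}f(b)\Big(1-\frac{\|a-b\|_{2}^{2}}{j}\Big)^{j^{2}}db
\]
converge to $f$ as $j\rightarrow\infty$, with all derivatives, uniformly on
compact sets.
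\end{lem}

\begin{proof}
Since $L_{j}$ commutes with differentiation, it is enough to treat $f$
itself. A change of variables gives
\[
L_{j}f(a)=\pi^{-D/2}\int_{\R^{D}}f\big(a-v/\sqrt{j}\big)\big(1-\|v\|_{2}^{2}/j^{2}\big)^{j^{2}}dv.
\]
For $a$ in a compact set and $j$ large, only $\|v\|_{2}\leqslant j$
contributes. There the second factor lies between $0$ and
$e^{-\|v\|_{2}^{2}}$, and it tends to the latter for each $v$. The claim
follows by dominated convergence and the uniform continuity of $f$.
\end{proof}

\subsection{Smooth One Forms}

Fix $M$ and $n$. Choose $R$ with $|S(x^{m})_{t}^{(M)}|\leqslant R$ for all
$m$ and $t$, and let $K=\{a\in E_{M}:|a|\leqslant R+1\}$. For a one form
$\phi$ on $E_{M}$, let $\|\phi\|$ be the largest $C^{\alpha}(K)$-norm of
its coefficients. Applying Lemma \ref{lem:landau} after a cutoff, we see
that polynomial forms are dense for $\|\cdot\|$.

\begin{prop}
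\label{prop:extended}For one forms $\phi^{1},\ldots,\phi^{n}$ on $E_{M}$,
the limit
\[
[\phi^{1},\ldots,\phi^{n}](\bX):=\lim_{m\rightarrow\infty}[\phi^{1},\ldots,\phi^{n}](x^{m})
\]
exists. It is multilinear, and continuous for $\|\cdot\|$. For polynomial
forms it equals $\langle\ell_{n},g\rangle$, with $\ell_{n}$ given by
(\ref{eq:ell}).
\end{prop}

\begin{proof}
We first show that there is a constant $C$, independent of $m$ and of the
forms, such that
\begin{equation}
\big|[\phi^{1},\ldots,\phi^{n}](x^{m})\big|\leqslant C\|\phi^{1}\|\cdots\|\phi^{n}\|.\label{eq:bound}
\end{equation}
By homogeneity we may assume that every $\|\phi^{k}\|\leqslant1$. Define
$y^{k}$ by (\ref{eq:y}) with $x=x^{m}$, and suppose inductively that
$y^{1},\ldots,y^{k-1}$ are bounded by a constant $C_{k-1}$ independent of
$m$ and of the forms. The path $(S(x^{m})^{(M)},y^{1},\ldots,y^{k})$ solves
the equation driven by $x^{m}$ with vector fields
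\[
V_{i}(a,y^{1},\ldots,y^{k})=\big((a\otimes e_{i})^{(M)},\ \phi_{i}^{1}(a),\ y^{1}\phi_{i}^{2}(a),\ \ldots,\ y^{k-1}\phi_{i}^{k}(a)\big),
\]
where $e_{1},\ldots,e_{d}$ is the standard basis of $\R^{d}$. These do not
depend on $y^{k}$. Multiply them by a fixed smooth function of
$(a,y^{1},\ldots,y^{k-1})$ which has compact support in $K\times\R^{k-1}$
and equals $1$ when $|a|\leqslant R$ and
$|y^{1}|,\ldots,|y^{k-1}|\leqslant C_{k-1}$. The path still solves the
equation, and the new vector fields have uniformly bounded derivatives of
orders $0,\ldots,\alpha$. Theorem \ref{thm:davie} now bounds $y^{k}$
uniformly. This proves (\ref{eq:bound}).

For polynomial forms,
$[\phi^{1},\ldots,\phi^{n}](x^{m})=\langle\ell_{n},S(x^{m})_{1}\rangle\rightarrow\langle\ell_{n},g\rangle$.
By (\ref{eq:bound}), the multilinear maps $[\,\cdots](x^{m})$ are
equicontinuous. As they converge on a dense set, they converge everywhere,
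and the limit also satisfies (\ref{eq:bound}).
\end{proof}

\section{The Reconstruction}

We now fix a degree $N\geqslant1$ and a scale $\varepsilon>0$. For
$z\in E_{N}$, let $U_{z}=\{a\in E_{N}:|a-z|<\varepsilon\}$.

\begin{defn}
A continuous path $\gamma:[0,1]\rightarrow E_{N}$ \textit{visits} the
sequence $(z_{1},\ldots,z_{n})$ if there are times
$0<t_{1}<\cdots<t_{n}<1$ with $\gamma_{t_{k}}\in U_{z_{k}}$ for every $k$.
\end{defn}

\subsection{Detecting Ordered Visits}

Let $\rho(u)=\exp(-1/(1-u^{2}))$ for $|u|<1$ and $\rho(u)=0$ otherwise. The
smooth function
\[
\chi_{z}(a)=\prod_{|w|\leqslant N}\rho\Big(\frac{a^{w}-z^{w}}{\varepsilon}\Big)
\]
is positive on $U_{z}$ and zero elsewhere. The \textit{tests} of a sequence
$(z_{1},\ldots,z_{n})$ are the countably many numbers
\begin{equation}
\big[\chi_{z_{1}}a^{w_{1}}dx^{i_{1}},\ \ldots,\ \chi_{z_{n}}a^{w_{n}}dx^{i_{n}}\big](\bX),\label{eq:test}
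\end{equation}
where $w_{1},\ldots,w_{n}$ are words of any length and
$i_{1},\ldots,i_{n}$ are letters. By Lemma \ref{lem:landau} and
Proposition \ref{prop:extended}, the number (\ref{eq:test}) equals
\begin{equation}
\lim_{j\rightarrow\infty}\langle\ell_{n}^{j},g\rangle,\qquad\text{where }\ \ell_{0}^{j}=\emptyset,\quad\ell_{k}^{j}=\Big(\ell_{k-1}^{j}\sh\widehat{L_{j}\chi_{z_{k}}}\sh w_{k}\Big)i_{k}.\label{eq:formula}
\end{equation}
The combinations $\ell_{n}^{j}$ depend neither on $\bX$ nor on $p$. So the
tests are computed from $g$ alone, by one formula valid for all paths.

\begin{prop}
\label{prop:visits}Let $\bX$ be tree-reduced, and let
$z_{1},\ldots,z_{n}\in E_{N}$ with $n\geqslant1$. Then $X^{(N)}$ visits
$(z_{1},\ldots,z_{n})$ if and only if some test of $(z_{1},\ldots,z_{n})$
is nonzero.
\end{prop}

\begin{proof}
Suppose that (\ref{eq:test}) is nonzero. If we replace $\varepsilon$ by
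$r<\varepsilon$ in the definition of $\chi_{z}$, the resulting function
tends to $\chi_{z}$ with all derivatives as $r\uparrow\varepsilon$. By
continuity, (\ref{eq:test}) remains nonzero after this replacement for some
$r<\varepsilon$. The corresponding Stieltjes integral along $x^{m}$ is then
nonzero for all large $m$, so its integrand does not vanish identically.
Hence there are times $0<t_{1}<\cdots<t_{n}<1$, depending on $m$, with
$|S(x^{m})_{t_{k}}^{(N)}-z_{k}|<r$ for every $k$. Taking $m$ so large that
$S(x^{m})^{(N)}$ is uniformly within $\varepsilon-r$ of $X^{(N)}$, we get
$X_{t_{k}}^{(N)}\in U_{z_{k}}$.

Conversely, suppose that $X^{(N)}$ visits $(z_{1},\ldots,z_{n})$. The cubes
are open, so there are times $0<s_{1}<u_{1}<\cdots<s_{n}<u_{n}<1$ with
$X^{(N)}([s_{k},u_{k}])\subset U_{z_{k}}$. For each $k$, the compact sets
\[
\big\{(s,u)\in[0,s_{k}]\times[u_{k},1]:\ X_{s}^{(M)}=X_{u}^{(M)}\big\}
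\]
decrease with $M$, and their intersection is empty because $\mathbb{X}$ is
injective. So we can fix $M\geqslant N$ for which they are empty for all
$k$. Choose smooth functions $F_{k}$ on $E_{M}$ and $G_{k}$ on $E_{N}$ such
that
\begin{gather*}
F_{k}=0\ \text{ near }X^{(M)}([0,s_{k}]),\qquad F_{k}=1\ \text{ near }X^{(M)}([u_{k},1]),\\
\chi_{z_{k}}G_{k}=1\ \text{ near }X^{(N)}([s_{k},u_{k}]).
\end{gather*}
By (\ref{eq:sig}) and the chain rule, the one form
\[
\psi^{k}=\sum_{i=1}^{d}\Big(\sum_{|w|<M}a^{w}\frac{\partial F_{k}}{\partial a^{wi}}\Big)dx^{i}
\]
is, along $x^{m}$, the differential of $f_{k}(t)=F_{k}(S(x^{m})_{t})$.

For large $m$, uniform convergence gives $f_{k}=0$ on $[0,s_{k}]$,
$f_{k}=1$ on $[u_{k},1]$, and $(\chi_{z_{k}}G_{k})(S(x^{m})_{t})=1$ on
$[s_{k},u_{k}]$. Thus $\phi^{k}=\chi_{z_{k}}G_{k}\psi^{k}$ also equals
$df_{k}$ along $x^{m}$. For $k\geqslant2$ we have $f_{k-1}=1$ on
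$[s_{k},u_{k}]$, which carries $df_{k}$, so induction in (\ref{eq:y}) gives
$y^{k}=f_{k}$ for every $k$. Therefore
\[
[\phi^{1},\ldots,\phi^{n}](\bX)=1.
\]
Approximating $G_{k}\psi^{k}$ by polynomial forms, we find polynomial forms
$P^{k}$ with $[\chi_{z_{1}}P^{1},\ldots,\chi_{z_{n}}P^{n}](\bX)\neq0$. By
(\ref{eq:shuffle}), each coefficient of $P^{k}$ can be replaced by a finite
linear combination of coordinates $a^{w}$ without changing the integral
along any $x^{m}$. This nonzero number is therefore a linear combination of
tests, and one of them is nonzero.
\end{proof}

\subsection{The Key Ingredient: A Longest Chain}

Let $\Lambda=\one+\varepsilon\mathbb{Z}^{D_{N}}\subset E_{N}$.

\begin{defn}
A \textit{chain} of length $n\geqslant0$ is a sequence
$(z_{1},\ldots,z_{n})$ in $\Lambda$ such that
$|z_{k}-z_{k-1}|\geqslant3\varepsilon$ for $1\leqslant k\leqslant n$, where
$z_{0}:=\one$. Its \textit{polygon} joins $z_{0},z_{1},\ldots,z_{n}$ in
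order by line segments. The empty chain is visited by every path, and its
polygon is constant.
\end{defn}

\begin{lem}
\label{lem:chain}A continuous path $\gamma:[0,1]\rightarrow E_{N}$ with
$\gamma_{0}=\one$ visits only finitely many chains. The polygon of any
longest one has a parametrization $\gamma^{\varepsilon}$, linear on each
edge, such that
$\sup_{t}|\gamma_{t}^{\varepsilon}-\gamma_{t}|\leqslant8\varepsilon$.
\end{lem}

\begin{proof}
Let $\gamma$ visit a chain $(z_{1},\ldots,z_{n})$ at times
$t_{1}<\cdots<t_{n}$, and put $t_{0}=0$, $t_{n+1}=1$. Then
$|\gamma_{t_{k}}-\gamma_{t_{k-1}}|>\varepsilon$ for
$1\leqslant k\leqslant n$, so uniform continuity bounds $n$. Since $\gamma$
is bounded, only finitely many points of $\Lambda$ can occur. This proves
the first claim.

Now let the chain be a longest one, and let
$B_{k}=\{a:|a-z_{k}|\leqslant5\varepsilon/2\}$. Given
$t\in(t_{k},t_{k+1})$, pick $z\in\Lambda$ with
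$|\gamma_{t}-z|\leqslant\varepsilon/2$. If $z$ were at distance at least
$3\varepsilon$ from $z_{k}$ and (when $k<n$) from $z_{k+1}$, inserting it
after $z_{k}$ would give a longer visited chain. Distances in $\Lambda$ are
multiples of $\varepsilon$, so $z$ is within $2\varepsilon$ of one of these
points. Hence
\[
\gamma([t_{k},t_{k+1}])\subset B_{k}\cup B_{k+1}\quad(0\leqslant k<n),\qquad\gamma([t_{n},1])\subset B_{n}.
\]
If $n=0$ we are done. Otherwise, for $k<n$ the connected set
$\gamma([t_{k},t_{k+1}])$ meets both of the closed cubes $B_{k}$ and
$B_{k+1}$. So they intersect, and $|z_{k+1}-z_{k}|\leqslant5\varepsilon$.
Every point of $B_{k}\cup B_{k+1}$ is therefore within $15\varepsilon/2$ of
every point of the edge $[z_{k},z_{k+1}]$. It remains to let
$\gamma^{\varepsilon}$ run through this edge during $[t_{k},t_{k+1}]$ for
$k<n-1$, and through the last edge during $[t_{n-1},1]$.
\end{proof}

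\subsection{The Convergence}

The reconstruction reads as follows. Given $g$, let
$\mathcal{C}_{N}^{\varepsilon}(g)$ consist of the empty chain and of all
chains for which one of the numbers (\ref{eq:formula}) is nonzero. Take a
longest chain in $\mathcal{C}_{N}^{\varepsilon}(g)$, say the first in
lexicographic order, and let $\xi_{N}^{\varepsilon}(g)$ be its polygon
modulo reparametrization.

\begin{thm}
\label{thm:main}Let $\bX$ be a tree-reduced weakly geometric $p$-rough path
with signature $g$. For every $N\geqslant1$ and $\varepsilon>0$, the set
$\mathcal{C}_{N}^{\varepsilon}(g)$ is finite, and
$\xi_{N}^{\varepsilon}(g)$ has a piecewise linear parametrization
$X^{\varepsilon}$ with
\begin{equation}
\sup_{t\in[0,1]}\big|X_{t}^{\varepsilon}-X_{t}^{(N)}\big|\leqslant8\varepsilon.\label{eq:main}
\end{equation}
In particular,
$d_{F}(\xi_{\lfloor p\rfloor}^{\varepsilon}(g),[\bX])\leqslant8\varepsilon$,
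and $\xi_{\lfloor p\rfloor}^{\varepsilon}(g)\rightarrow[\bX]$ in
$(W_{0}^{\sim},d_{F})$ as $\varepsilon\rightarrow0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:visits}, $\mathcal{C}_{N}^{\varepsilon}(g)$ is
exactly the set of chains visited by $X^{(N)}$. Lemma \ref{lem:chain} gives
its finiteness and (\ref{eq:main}). Now take $N=\lfloor p\rfloor$. Since
$\bX$ is not constant, (\ref{eq:main}) shows that the chosen chain is
nonempty for small $\varepsilon$. Its edges have positive length, so
$X^{\varepsilon}\in W_{0}$, and the convergence follows from
(\ref{eq:main}).
\end{proof}

\begin{rem}
\label{rem:compare}The norm on $E_{N}$ in \cite{Geng2017} is the sum of the
Euclidean norms of the homogeneous components, which is at most
$D_{N}|\cdot|$. In that norm our error is at most
$8D_{N}\varepsilon\leqslant68D_{N}^{3/2}\varepsilon$. The choice $N=N(g)$
thus gives the estimate of \cite[Theorem 6.1]{Geng2017}, although there is
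no longer any need to find $N(g)$.
\end{rem}

We also recover the uniqueness statement
\cite[Corollary 6.1]{Geng2017}, first proved in \cite{BGLY2016}.

\begin{cor}
If two tree-reduced weakly geometric $p$-rough paths have the same
signature, then their signature paths $\mathbb{X}$ and $\mathbb{Y}$ differ
by a reparametrization.
\end{cor}

\begin{proof}
By Proposition \ref{prop:visits} with $n=1$, the truncations $X^{(N)}$ and
$Y^{(N)}$ meet the same open cubes, for every $N$ and $\varepsilon$. The
preimages of these cubes form a base for the topology of $T((\R^{d}))$, so
the compact images of $\mathbb{X}$ and $\mathbb{Y}$ coincide. Both paths
are continuous and injective. Hence $\mathbb{Y}^{-1}\circ\mathbb{X}$ is a
homeomorphism of $[0,1]$ fixing $0$, and it belongs to $\mathcal{R}$.
\end{proof}

\section{Final Remarks}

1. In \cite[Section 7]{Geng2017}, Geng asks whether the gaps could be
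covered so as to simplify the argument, and expects that the recursion over
skeleta can be avoided. The obstacle he points out is that routes recorded
in different families of domains cannot be merged canonically. It does not
arise here, because we only ask whether a given sequence of visits occurs.

2. Self-intersections of $\bX$ need no separate treatment. The degree $M$
in the proof of Proposition \ref{prop:visits} serves only to show that some
test is nonzero, and the procedure never has to find it. We also have no
need to lift $X^{(N)}$ to a rough path over $E_{N}$, as is done in
\cite[Section 4.1]{Geng2017}, since every integral that we manipulate is a
Stieltjes integral along $x^{m}$.

3. Like the construction in \cite{Geng2017}, ours is explicit but is not a
finite algorithm. Each test is a limit, and countably many tests have to be
compared with zero. We make no claim about the accuracy that can be reached
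from finitely many coordinates of $g$.

\end{document}
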